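\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb T^2}
\newcommand{\D}{\mathsf D}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[The aurora system without cut-offs]{Global smooth solutions with large data for the aurora system in the 2-torus without cut-offs in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible magnetohydrodynamic equations on the 2-torus, coupled with a nonlinear Schr\"odinger equation posed in the Lagrangian coordinates of the fluid. Global smooth solutions with large data were known when the coupling functions have compactly supported derivatives and the bulk viscosity is $b\rho^\beta$ with $\beta>4/3$. We remove the cut-offs and allow every $\beta\ge1$. The admissible interaction energies include Benney's $v|\psi|^2$, where $v$ is the specific volume, and all monomials $v^\kappa|\psi|^{2j}$ with $\kappa<1$. The proof combines a smoothing estimate for Schr\"odinger equations with time-dependent $L^1$ potentials and a density bound for fluids driven by a stress with arbitrarily little fractional regularity in time.
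\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following model of short wave--long wave interactions on $\T=\mathbb R^2/\mathbb Z^2$:
\begin{align}
&\rho_t+\Div(\rho u)=0,\label{mass}\\
&(\rho u)_t+\Div(\rho u\otimes u)+\nabla P=H\cdot\nabla H-\tfrac12\nabla|H|^2\notag\\
&\hspace{38mm}+\alpha\nabla\big(g'(v)h(|\psi|^2)J_y/\rho\big)+\Div\mathbb S,\label{mom}\\
&H_t+u\cdot\nabla H-H\cdot\nabla u+H\Div u=\nu\Delta H,\qquad \Div H=0,\label{ind}\\
&i\psi_t+\Delta_y\psi=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi.\label{nls}
\end{align}
Our aim is to solve it globally, for large data, without truncating the coupling functions $g$ and $h$.

The unknowns are the density $\rho$, the velocity $u$, the magnetic field $H$ and the wave function $\psi$. The specific volume is $v=1/\rho$, the constants $\alpha,\nu$ are positive, and $\mathbb S=\lambda(\rho)(\Div u)I+\mu(\nabla u+\nabla u^\top)$. Let $X(t,y)$ be the flow of $u$, with $X(0,y)=y$. Its inverse $y(t,x)$ is the Lagrangian coordinate, and $J_y=\det\nabla_xy$. We identify a function of $(t,x)$ with its expression in $(t,y)$, so that $D_t=\partial_t+u\cdot\nabla$ is the time derivative at fixed $y$. Conservation of mass gives
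\begin{equation}\label{jac}
J_y/\rho=1/\rho_0(y),\qquad dx=\rho_0v\,dy,\qquad D_tv=v\Div u .
\end{equation}

Dias and Frid \cite{DF} introduced this type of coupling, following Benney \cite{Be}; see also \cite{FPZ,FMP,Ma}. The closest earlier result is due to Frid, Marroquin and Nariyoshi \cite{FMN}. They obtained global smooth solutions of \eqref{mass}--\eqref{nls} with large data for $\lambda=b\rho^\beta$, $\beta>4/3$, and nonnegative $g,h$ such that
\begin{equation}\label{cut}
\operatorname{supp}g'\text{ is compact in }(0,\infty),\qquad \operatorname{supp}h'\text{ is compact in }[0,\infty).
\end{equation}
As far as we know, all large data results for the model use \eqref{cut}. Under this condition the wave can be estimated from the energy alone, and the stress it exerts on the fluid is bounded. But \eqref{cut} excludes Benney's own interaction $g(v)=v$, $h(s)=s$, and every other nonconstant power law.

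For the Navier--Stokes equations alone, this viscosity law goes back to Va\u{\i}gant and Kazhikhov \cite{VK}, who needed $\beta>3$. After work of Perepelitsa \cite{Pe}, Huang and Li \cite{HL} reached $\beta>4/3$, and Mei \cite{Mei} added the magnetic field. Recently Fan, Jiang, Li and L\"u \cite{FJLL} treated $\beta>1$. The case $\beta=1$ was settled by Fan, Huang and Lei \cite{FHL} on the torus and by Li, Liang and Ye \cite{LLY} in the plane.

We assume
\begin{equation}\label{visc}
P=a\rho^\gamma,\quad \lambda=b\rho^\beta,\qquad a,b,\mu>0,\quad\gamma>1,\quad\beta\ge1 .
\end{equation}
The functions $g:(0,\infty)\to[0,\infty)$ and $h:[0,\infty)\to[0,\infty)$ are smooth and satisfy, for some $C,K$ and $\kappa\in(0,1]$,
\begin{equation}\label{gh}
\begin{cases}
v|g'(v)|+v^2|g''(v)|\le C(1+g(v))&\text{for }v>0,\\
vg'(v)\le C\ \text{ for }v\le1,\qquad g(v)\le Cv^\kappa&\text{for }v\ge1,\\
|h''(s)|\le C(1+s)^K,\qquad\text{and }h(s)=s&\text{if }\kappa=1 .
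\end{cases}
\end{equation}
These conditions follow from \eqref{cut}. They also hold for $g=v$, $h=s$, and for $g=v^{\kappa'}$, $h=s^j$ with any real $\kappa'<1$ and integer $j\ge1$. In particular the interaction $\rho|\psi|^2$ is allowed.

\begin{theorem}\label{main}
Assume \eqref{visc} and \eqref{gh}, and let $m\ge2$ be an integer. Let $\rho_0,u_0,H_0,\psi_0\in H^m(\T)$, with $\Div H_0=0$ and $0<m_0\le\rho_0\le M_0$. Then \eqref{mass}--\eqref{nls} has a unique global solution with these initial data such that, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];H^m)\cap C^1([0,T];H^{m-1}),\qquad\rho>0,\\
u,H\in L^2(0,T;H^{m+1})\cap H^1(0,T;H^{m-1}),\\
\psi\in C([0,T];H^m)\cap C^1([0,T];H^{m-2}).
\end{gathered}
\end{equation}
On $[0,T]$ we have $M^{-1}\le\rho\le M$, where $M$ depends on the data only through $T$, $m_0$, $M_0$, $\|u_0\|_{H^1}$, $\|H_0\|_{H^1}$ and $\|\psi_0\|_{H^2}$. The $H^m$ norms of the solution are bounded in terms of $T$, $m_0$ and the $H^m$ norms of the data.
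\end{theorem}

The main novelty is the removal of \eqref{cut}. The theorem also extends the range of $\beta$ in \cite{FMN} and gives uniqueness for $m=2$, where \cite{FMN} obtains existence. It does not cover $\beta<1$, superlinear $g$, or a nonlinear $h$ together with $\kappa=1$. Linear growth is the limit of our method, because conservation of volume controls $v$ only in $L^1(dy)$, the critical space for potentials in two dimensions.

Let us explain the difficulty. The estimates of \cite{FMN,FJLL,FHL,LLY} differentiate the stress along particle paths. Here this requires $\psi_t\in L^2$. Without \eqref{cut}, the bound for $\psi_t$ depends on the lower bound of the density, and that bound is only exponentially small in terms of $\max\rho$. The circle does not close. We therefore bound the density without using $\psi_t\in L^2$, in two steps.

First we show that $\psi\in L^p_tL^\infty_y$ and that $\psi$ has some fractional regularity in time, also on the nearly empty regions where $v$ concentrates. When $\kappa=1$ this rests on a one-sided resolvent inequality, in which the logarithmic singularity of the Green function has a favourable sign. The resolvent is summed by the method of images, as in \cite{BSSY}; see \cite{BSS} for time-independent critical potentials. We also use the dispersive estimate of \cite{BGT} and the logarithmic argument of Brezis and Gallouet \cite{BG}.

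Second, we show that any positive amount of such regularity suffices to bound the density. We split the wave stress into time frequencies and let each piece drive a solution of the linearized momentum equation. A related splitting, of the initial data, is used in \cite{Da}. For the lowest frequencies we borrow from \cite{FJLL,FHL,LLY}: subpolynomial bounds for the moments of $\rho$, the $R\log R$ form of Desjardins' estimate \cite{De}, the absorption of an additive constant by the pressure, and a final Osgood argument.

Section \ref{S2} contains the linear estimates and Section \ref{S3} the local theory. The density is bounded in Section \ref{S4}, and the proof is completed in Section \ref{S5}.

\section{Linear problems}\label{S2}

We write $d=\Div u$, $\eta=2\mu+\lambda(\rho)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl=\nabla^\perp\cdot$. The mean of $G$ is $\overline G$, and $L^pL^q$ stands for $L^p(0,T;L^q)$. Norms of $\psi$, and of the coefficients of its equation, refer to $dy$. All other norms refer to $dx$.

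\subsection{The linearized parabolic problem}
Let $\rho,u$ satisfy \eqref{mass} and \eqref{class} with $m=2$. Given a scalar $q$ and a symmetric matrix $\mathbb M$, consider
\begin{equation}\label{lin}
\rho D_tw=\nabla G+\mu\nabla^\perp\varpi+\Div\mathbb M,\qquad G=\eta\Div w+q,\quad\varpi=\curl w .
\end{equation}
By linear parabolic theory (cf.\ \cite[Lemma 2.1]{FMN}), the solution map is bounded from $w(0)\in H^2$ and $q,\mathbb M\in L^2H^2$ into $L^2H^3\cap H^1H^1$. Put $Z^2=\int(G^2/\eta+\mu\varpi^2)\,dx$.

\begin{lemma}\label{Lpar}
Suppose also that $q_t,\mathbb M_t\in L^2L^2$, that $\rho\le R$ with $L=\log R\ge2$, and that $1+\int\eta\,dx\le\Lambda$. Then $\|G\|_2\le CR^{\beta/2}Z$, $\|G\|_1\le\Lambda Z$, and
\begin{align*}
&\frac d{dt}\Big(Z^2+2\int\mathbb M:\nabla w\Big)+2\|\sqrt\rho D_tw\|_2^2\\
&\quad\le C\|\nabla u\|_2\Big[\big(\|\nabla w\|_2+\sqrt L\,Z\big)\big(\|\nabla G\|_2+\|\nabla\varpi\|_2\big)+\Lambda Z^2\Big]\\
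&\qquad+C\int\frac{|G|}\eta\big(|D_tq|+|q||\nabla u|\big)+C\int\big(|D_t\mathbb M|+|\mathbb M||\nabla u|\big)|\nabla w| .
\end{align*}
\end{lemma}

\begin{proof}
The first two bounds are immediate. With $\{a_1,a_2\}=\nabla^\perp a_1\cdot\nabla a_2$ we have
\begin{align*}
\Div D_tw&=(D_t+d)\Div w-\{u_1,w_2\}+\{u_2,w_1\},\\
\curl D_tw&=(D_t+d)\varpi+\{u_1,w_1\}+\{u_2,w_2\}.
\end{align*}
Multiply \eqref{lin} by $2D_tw$ and integrate by parts. Substitute $\Div w=(G-q)/\eta$, and note that $|D_t\eta|\le\beta\eta|d|$ and $\nabla D_tw=D_t\nabla w+O(|\nabla u||\nabla w|)$. This gives the left-hand side and the last two integrals of the statement.

The remaining terms are the Jacobians paired with $G$ or $\varpi$, and a term bounded by $C\int|d|(G^2/\eta+\varpi^2)$. For the Jacobians we use
$|\int G\{a_1,a_2\}|\le C\|\nabla G\|_2\|\nabla a_1\|_2\|\nabla a_2\|_2$ from \cite{CLMS}. Next, $\|\varpi\|_4^2\le CZ\|\nabla\varpi\|_2$. Finally take $\delta=1/L$ and $p=2(1+\delta)/\delta$. H\"older's inequality and $\|G-\overline G\|_p\le C\sqrt p\,\|G\|_2^{2/p}\|\nabla G\|_2^{1-2/p}$ give
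\[
\|G^2/\eta\|_2\le CZ^{1-\delta}\|G\|_p^{1+\delta}\le C\sqrt L\,Z\|\nabla G\|_2+C\Lambda Z^2,
\]
because $R^{\delta}=e$.
\end{proof}

\subsection{The Schr\"odinger equation with an $L^1$ potential}

\begin{lemma}\label{Lres}
There is a constant $C_0\ge1$ with the following property. If $E\in\mathbb R$, $A\ge\max\{1,|E|^{1/3}\}$, $Q_1,Q_2\in L^2(\T)$ and $(\Delta+E)\phi=Q_1+Q_2$, then
\[
\operatorname{Re}\int Q_1\overline\phi\le C_0\big(\|Q_1\|_1^2+A^{-1}\|Q_2\|_2^2+A\|\phi\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Let $z=E+iA$, and let $\zeta=\sqrt{-z}$ have positive real part. The kernel of $\mathcal G_z=(-\Delta-z)^{-1}$ is $\frac1{2\pi}\sum_{j\in\mathbb Z^2}K_0(\zeta|y+j|)$. For $\operatorname{Re}\xi>0$ the Bessel function satisfies $K_0(\xi)=-\log|\xi|+O(1)$ if $|\xi|\le1$, and $|K_0(\xi)|\le C|\xi|^{-1/2}e^{-\operatorname{Re}\xi}$ if $|\xi|\ge1/2$.

Since $|z|\le2A^3$, we have $\operatorname{Re}\zeta\ge A/(2|\zeta|)\ge c|\zeta|^{-1/3}$. For $y\in[-\frac12,\frac12]^2$, the terms with $j\ne0$ therefore contribute at most
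\[
C|\zeta|^{-1/2}\sum_{j\ne0}|j|^{-1/2}e^{-c|j||\zeta|^{-1/3}}\le C .
\]
So the kernel equals $\frac1{2\pi}\log_+(|\zeta||y|)^{-1}+O(1)$. The same holds for the positive operator $\mathcal G_{-|z|}$. Hence $\mathcal G_z-\mathcal G_{-|z|}$ has a uniformly bounded kernel, and
\[
\operatorname{Re}\langle\mathcal G_zQ_1,Q_1\rangle\ge-C\|Q_1\|_1^2,\qquad
A\|\mathcal G_z^*Q_1\|_2^2=\operatorname{Im}\langle\mathcal G_zQ_1,Q_1\rangle\le C\|Q_1\|_1^2 .
\]
To conclude, pair the identity $\phi=-\mathcal G_zQ_1-\mathcal G_z(Q_2+iA\phi)$ with $Q_1$.
\end{proof}

Let $\Pi_n$, $n=1,2,4,\dots$, be smooth Littlewood--Paley projections in $y$ with sum $I$.

\begin{lemma}\label{Ldis}
Let $T\le T_1$ and $1<r\le2$. If $i\phi_t+\Delta\phi=Q_1+Q_2$ on $[0,T]$, then
\[
\|\Pi_n\phi\|_{L^2L^\infty}\le C\log(2n)\big(n^{3/4}\|\Pi_n\phi\|_{L^\infty L^2}+\|Q_1\|_{L^2L^1}+n^{-1/r'}\|Q_2\|_{L^2L^r}\big),
\]
where $C=C(T_1,r)$.
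\end{lemma}

\begin{proof}
By \cite[Lemma 2.5]{BGT}, the kernel of $\Pi_ne^{it\Delta}$ is $O(\min\{n^2,|t|^{-1}\})$ for $|t|\le c/n$, and hence for $|t|\le n^{-3/2}$. Its $L^2$ norm is $O(n)$, so its $L^{r'}$ norm is $O(n^{2/r'}|t|^{2/r'-1})$. The integrals of these $L^\infty$ and $L^{r'}$ bounds over $|t|\le n^{-3/2}$ are $O(\log 2n)$ and $O(n^{-1/r'})$.

Cut $[0,T]$ into $O(n^{3/2})$ intervals of length at most $n^{-3/2}$ and use Duhamel's formula on each. Young's inequality bounds the source terms. The $TT^*$ argument, with a slightly wider projection, bounds the free term by $C\sqrt{\log2n}\,\|\Pi_n\phi\|_{L^\infty L^2}$. Now sum the squares.
\end{proof}

Write $\delta_\tau\psi(t)=\psi(t)-\psi(t-\tau)$ and $c_*=1/(4C_0)$.

\begin{proposition}\label{Pwave}
Let $T\le T_1$, $1<r\le2$ and $\Lambda\ge1$. Let $\psi\in C((-\infty,T];H^2)$ be Lipschitz with values in $L^2$, independent of $t$ for $t\le0$, and satisfy
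\[
i\psi_t+\Delta\psi=V\psi+N ,
\]
where $V\ge0$ is continuous and vanishes for $t\le0$. Put $W=\sqrt{1+V}$. Suppose that $r=2$ or $V=0$, and that
\[
\sup_t\big(\|\psi\|_{H^1}+\|W\psi\|_2+\|N\|_r\big)+\|W_t\|_{L^2L^2}\le\Lambda,\qquad\int\sup_tV\,dy\le c_* .
\]
Then, for $p<\infty$ and $0<\tau\le1$,
\[
\|\psi\|_{L^pL^\infty}+\tau^{-1/2}\|\delta_\tau\psi\|_{L^\infty L^2}+\tau^{-1/12}\|\sqrt V\delta_\tau\psi\|_{L^2L^2}\le C\Lambda^C,
\]
with $C=C(p,r,T_1)$.
\end{proposition}

\begin{proof}
We let $\Lambda$ increase to $C\Lambda^C$ from line to line. Put $M(t)=\|\psi(t)\|_\infty$ and $\mathcal N=1+\|M\|_{L^4(-1,T)}<\infty$. For $t\le0$ we have $N=\Delta\psi$, so $M(t)\le\Lambda$.

\emph{Step \#1.} Since $\|V\psi+N\|_1\le\Lambda$, Bernstein's inequality gives $\|\Pi_n\psi_t\|_2\le\Lambda n$. Also $\|\Pi_n\psi\|_2\le\Lambda/n$. Summing $\min\{n\tau,1/n\}$ over $n$, we obtain
\begin{equation}\label{half}
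\|\delta_\tau\psi(t)\|_2\le\Lambda\tau^{1/2}.
\end{equation}

\emph{Step \#2.} We claim that
\begin{equation}\label{smooth}
\|\sqrt V\delta_\tau\psi\|_{L^2L^2}+\|\delta_\tau(V\psi)\|_{L^2L^1}\le\Lambda\mathcal N\tau^{1/12}.
\end{equation}
We may assume $r=2$. Let $\phi=\delta_\tau\psi$, $\tilde V=\frac12(V(t)+V(t-\tau))$ and $\tilde W=(1+\tilde V)^{1/2}$. Then $\delta_\tau(V\psi)=\tilde V\phi+S$, where
\[
|S|\le2\tilde W|\delta_\tau W|\big(M(t)+M(t-\tau)\big).
\]
As $\|\delta_\tau W(t)\|_2\le\Lambda\tau^{1/2}$, we get $\|S/\tilde W\|_{L^2L^2}\le\Lambda\mathcal N\tau^{1/2}$.

Take a cut-off $\chi(t)$ equal to $1$ for $t\le T-\tau^{1/3}$ and to $0$ for $t\ge T$, with $0\le\chi\le1$ and $|\chi'|\le2\tau^{-1/3}$. The function $\Psi=\chi\phi$ is supported in $[0,T]$ and satisfies
\[
(i\partial_t+\Delta)\Psi=Q_1+Q_2,\qquad Q_1=\tilde V\Psi+\chi S,\qquad Q_2=\chi\delta_\tau N+i\chi'\phi .
\]
Take the Fourier transform in time, with dual variable $E$, and apply Lemma \ref{Lres} with $A=\tau^{-1/3}+|E|^{1/3}$. By Plancherel's theorem and Minkowski's inequality,
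\begin{equation}\label{garding}
\operatorname{Re}\iint Q_1\overline\Psi\le C_0\|Q_1\|_{L^1_yL^2_t}^2+C\big(\tau^{\frac13}\|Q_2\|^2+\tau^{-\frac13}\|\Psi\|^2+\|\Psi\|_{\dot H^{1/6}_tL^2_y}^2\big).
\end{equation}
In this step, unmarked norms are those of $L^2(dt\,dy)$. From \eqref{half} we have $\|Q_2\|\le\Lambda$, $\|\Psi\|\le\Lambda\tau^{1/2}$ and $\|\delta_{\tau'}\Psi\|\le\Lambda\min\{\tau,\tau'\}^{1/2}$. The last bound gives $\|\Psi\|^2_{\dot H^{1/6}_tL^2_y}\le\Lambda\tau^{2/3}$.

The left-hand side of \eqref{garding} is at least $\|\tilde V^{1/2}\Psi\|^2-\|S/\tilde W\|\,\|\tilde W\Psi\|$. By the Cauchy--Schwarz inequality in $y$,
\[
\|Q_1\|_{L^1_yL^2_t}\le c_*^{1/2}\|\tilde V^{1/2}\Psi\|+C\|S/\tilde W\| .
\]
Since $2C_0c_*=\frac12$, we can absorb the first term and obtain $\|\tilde W\Psi\|^2\le\Lambda\mathcal N^2\tau^{1/3}$.

On the remaining interval $[T-\tau^{1/3},T]$ we use $\|\tilde W\phi(t)\|_2\le C(M(t)+M(t-\tau))$. Its contribution to $\|\tilde W\phi\|^2$ is at most $C\mathcal N^2\tau^{1/6}$. Thus $\|\tilde W\phi\|\le\Lambda\mathcal N\tau^{1/12}$. This implies \eqref{smooth}, because $V\le2\tilde V$ and $\|\tilde W(t)\|_2\le C$.

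\emph{Step \#3.} Apply Lemma \ref{Ldis} to $\delta_\tau\psi$, with $Q_1=\delta_\tau(V\psi)$ and $Q_2=\delta_\tau N$. For some small $\vartheta=\vartheta(r)>0$ we find
\begin{equation}\label{dyad}
\|\Pi_n\delta_\tau\psi\|_{L^2L^\infty}\le\Lambda\mathcal Nn^{-2\vartheta}\qquad(0<\tau\le n^{-2}).
\end{equation}
Let $\Xi=i\psi_t-N=-\Delta\psi+V\psi$. Comparing $\Xi(t)$ with its average over $[t-n^{-2},t]$ gives
\[
\Xi(t)=in^2\delta_{n^{-2}}\psi(t)+n^2\int_0^{n^{-2}}\big[-N(t-\tau)-\Delta\delta_\tau\psi(t)+\delta_\tau(V\psi)(t)\big]\,d\tau .
\]
By \eqref{smooth}, \eqref{dyad} and Bernstein's inequality, $\|\Pi_n\Xi\|_{L^2L^\infty}\le\Lambda\mathcal Nn^{2-2\vartheta}$. Hence the function $\mathcal B(t)=\sum_nn^{\vartheta-2}\|\Pi_n\Xi(t)\|_\infty$ satisfies $\|\mathcal B\|_{L^2(0,T)}\le\Lambda\mathcal N$.

\emph{Step \#4.} Fix $t$ and $\ell\ge e$, and let $\varphi=(\ell^2-\Delta)^{-1}(\ell^2\psi+\Xi)$. Then
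$(\ell^2-\Delta+V)(\psi-\varphi)=-V\varphi$. As $V\ge0$, the maximum principle, applied to $\operatorname{Re}(c(\psi-\varphi))$ for $|c|=1$, gives $|\psi-\varphi|\le\|\varphi\|_\infty$. Therefore
\[
M(t)\le2\|\varphi\|_\infty\le C\sqrt{\log\ell}\,\|\psi\|_{H^1}+C\ell^{-\vartheta}\mathcal B(t).
\]
Choosing $\ell=(e+\mathcal B(t))^{1/\vartheta}$ yields $M^2\le\Lambda\log(e+\mathcal B)$. It follows that $\int_0^TM^p\,dt\le\Lambda\mathcal N$ for each finite $p$. The case $p=4$ gives $\mathcal N^4\le\Lambda\mathcal N$, so $\mathcal N\le\Lambda$ and the proof is complete.
\end{proof}

\section{Local solutions}\label{S3}

\begin{proposition}\label{Ploc}
Under the hypotheses of Theorem \ref{main} there is a unique local solution in the class \eqref{class}. It can be continued as long as $\rho^{\pm1}$ remain bounded and $\nabla_yX$, $u$, $H$, $\psi$ remain bounded in $H^m(dy)$.
\end{proposition}

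\begin{proof}
We work entirely in the variable $y$, so that no composition occurs. Put $\mathsf E=\nabla_yX=I+\int_0^t\nabla_yu$. Then $v=\det\mathsf E/\rho_0$. By Piola's identity, the equations for $U=(u,H)$ take the form
\[
\mathsf c\,U_t-\Div_y(\mathsf A\nabla_yU)=\Div_y\mathsf B+\mathsf C\,\nabla_yu .
\]
Here $\mathsf c$ and $\mathsf A$ are smooth functions of $(\rho_0,\mathsf E)$, the left-hand side is uniformly parabolic, and $\mathsf B,\mathsf C$ are smooth functions of $(\rho_0,\mathsf E,H,\psi)$.

Freeze $\mathsf c$ and $\mathsf A$ at the initial time and move the differences to the right. Write \eqref{nls} in Duhamel form. This defines a map on the space
\[
U\in L^2H^{m+1}\cap H^1H^{m-1}\cap C([0,T];H^m),\qquad\psi\in C([0,T];H^m).
\]
On balls of this space, $\mathsf E-\mathsf E(0)$ has size and Lipschitz constant $O(\sqrt T)$ in $C([0,T];H^m)$. Since $H^m$ is an algebra and multiplies $H^{m-1}$, the parabolic right-hand sides have size and Lipschitz constant $O(\sqrt T)$ in $L^2H^{m-1}$. For the Duhamel integral they are $O(T)$ in $C([0,T];H^m)$. By maximal regularity the map is a contraction on a suitable ball when $T$ is small.

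The flow is an $H^{m+1}$ diffeomorphism, so Lagrangian solutions correspond exactly to solutions in the class \eqref{class}. The function $\Div H$ solves a homogeneous linear parabolic equation and hence vanishes. The construction can be restarted at any time, with a lifespan that depends only on the bounds in the statement.
\end{proof}

\section{Low order a priori estimates}\label{S4}

Fix $T_1>0$ and a solution on $[0,T]$, with $T\le T_1$. In this section constants may depend on $T_1$ and on the quantities on which $M$ depends in Theorem \ref{main}, but not on $T$. The exponent $K$ may change from line to line. Put
\[
\Phi(t)=\max\Big\{e^2,\sup_{[0,t]\times\T}\rho\Big\},\qquad R=\Phi(T),\qquad L=\log R .
\]
From now on $\Lambda$ denotes any quantity bounded by $C_\eps R^\eps$ for every $\eps>0$. With
\[
\h=h(|\psi|^2),\quad f=\alpha g'(v)\h/\rho_0(y),\quad q=f-P-\tfrac12|H|^2,\quad F=\eta d+q,\quad\omega=\curl u,
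\]
equations \eqref{mom} and \eqref{mass} give
\begin{equation}\label{flux}
\rho D_tu=\nabla F+\mu\nabla^\perp\omega+H\cdot\nabla H,\qquad D_t\theta(\rho)=q-F ,
\end{equation}
where $\theta(\rho)=2\mu\log\rho+b\rho^\beta/\beta$.

\subsection{Energy estimates and moments of the density}
Multiply \eqref{mom} by $u$ and \eqref{ind} by $H$. Multiply \eqref{nls} by $2\overline{\psi_t}$ and take real parts. By \eqref{jac} the coupling terms $\pm\int fd\,dx$ cancel, and
\begin{multline*}
\frac d{dt}\Big[\int\Big(\frac{\rho|u|^2+|H|^2}2+\frac P{\gamma-1}\Big)dx+\int\Big(|\nabla_y\psi|^2+\frac{|\psi|^4}2+\alpha g(v)\h\Big)dy\Big]\\
=-\int\big(\eta d^2+\mu\omega^2+\nu|\nabla H|^2\big)dx=:1-\D(t).
\end{multline*}
Thus the energy and $\int_0^T\D\,dt$ are bounded. In particular $\psi$ is bounded in $H^1$, and so in every $L^p$ with $p<\infty$. Since the mass is fixed and $\|\rho\|_\gamma\le C$, Poincar\'e's inequality gives $\|w\|_{H^1}\le C(\|\sqrt\rho w\|_2+\|\nabla w\|_2)$. Hence $\|u\|_{H^1}^2+\|H\|_{H^1}^2\le C\D$.

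Let $\Gamma=(1+g(v))/v$. From \eqref{gh},
\begin{equation}\label{Gamma}
|g'|+v|g''|\le C\Gamma\le C(1+\rho^K),\qquad g'\le C(1+\rho).
\end{equation}
By the first inequality, \eqref{jac} and the energy bound, $\|q\|_1\le C$. By the second inequality and $\gamma>1$,
\begin{equation}\label{qplus}
q\le-\tfrac12P+C(1+|\psi|)^K .
\end{equation}

\begin{lemma}\label{Lmom}
For each $p<\infty$ we have $\|\rho\|_{L^\infty L^p}\le\exp(C_p\sqrt L)\le\Lambda$.
\end{lemma}

\begin{proof}
Let $\xi=\Delta^{-1}\Div(\rho u)$ and $\mathcal R_{ij}=\Delta^{-1}\partial_i\partial_j$. By \eqref{flux},
\[
D_t(\theta+\xi)=q-\overline F+[u_j,\mathcal R_{ij}](\rho u_i)+\mathcal R_{ij}(H_iH_j).
\]
Fix $p\ge2$ and let $\|\cdot\|_*$ be the norm of $L^p(\rho\,dx)$. Put $\mathcal M=(1+\|(\theta+\xi)_+\|_*^p)^{1/p}$ and $\varrho=\|\rho\|_{p+1}\ge m_0$. Then $\|G\|_*\le\varrho^{1/p}\|G\|_{p+1}$ for any $G$. Sobolev's inequality gives
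$\|\xi\|_{p+1}\le C\|\sqrt\rho\|_{p+1}\|\sqrt\rho u\|_2\le C\varrho^{1/2}$.

Since $\rho+\rho^\beta\le C(1+\theta_+)$ and $\|\rho\|_*=\varrho^{1+1/p}$, we can absorb the contribution of $\xi$ and obtain
\[
\varrho^{1+1/p}+\|\rho^\beta\|_*\le C\mathcal M .
\]
Consequently $\int\eta\le C\mathcal M$ and $|\overline F|\le C\sqrt{\mathcal M\D}$. H\"older's inequality gives
\[
\|\rho u\|_{p+1}\le\varrho^{1-1/L}R^{1/L}\|u\|_{(p+1)L}\le C\varrho\sqrt{L\D}.
\]
The commutator with $u_j$ has norm at most $C\|u\|_{BMO}\le C\sqrt\D$ on $L^{p+1}$, by \cite{CRW}. Also $\|\mathcal R_{ij}(H_iH_j)\|_{p+1}\le C\D$. Finally $\|q_+\|_*\le C$, by \eqref{qplus} and $\rho\,dx=\rho_0\,dy$. Altogether $\mathcal M'\le C\sqrt L\,\D\mathcal M$, and Gronwall's inequality concludes the proof.
\end{proof}

\subsection{The wave function}
Suppose that $T\le T_0+t_*$, where $T_0\ge0$ and a lower bound for $\rho$ is already known for $t\le T_0$. The length $t_*$ is fixed in the next proof and depends only on the data. Choose $v_*\ge1$ with $v\le v_*/2$ for $t\le T_0$. \emph{Constants may now also depend on $v_*$.} We extend $\psi$ and $v$ by their initial values for $t<0$.

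\begin{lemma}\label{Lwave}
There is $\sigma\in(0,1)$, depending only on $\kappa$, such that for $p<\infty$ and $0<\tau\le1$,
\[
\|\psi\|_{L^pL^\infty}\le\Lambda,\qquad\Big(\int_0^T\!\!\int\Gamma^2|\delta_\tau\h|^2\,dx\,dt\Big)^{1/2}\le\Lambda\tau^\sigma .
\]
The difference $\delta_\tau$ is taken at fixed $y$.
\end{lemma}

\begin{proof}
If $\kappa<1$, take $V=0$ and $1<r<\min\{2,1/\kappa\}$. If $\kappa=1$, take $r=2$ and $V=\alpha g(v)\chi(v/v_*)$, where $\chi$ is smooth and increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. In both cases put $N=i\psi_t+\Delta\psi-V\psi$, which equals $\Delta\psi_0$ for $t<0$. The bound $\int v\,dy\le C$, the $H^1$ bound for $\psi$ and Lemma \ref{Lmom} give $\|N\|_r\le\Lambda$.

Let $\kappa=1$. Then $\|W\psi\|_2\le C$ by the energy bound. By \eqref{jac} and \eqref{gh} we have $|W_t|\le C\sqrt v\,|d|$, so $\|W_t\|_{L^2L^2}\le C$. Wherever $V\ne0$ we have $v\ge v_*$, and therefore $v\le2\int_{T_0}^T|D_tv|\,dt$. Hence
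\[
\int\sup_tV\,dy\le C\int_{T_0}^T\!\!\int|d|\,dx\,dt\le C\sqrt{t_*},
\]
with $C$ independent of $v_*$ and $T_0$. We fix $t_*$ so that this is at most $c_*$. If $\kappa<1$, any $t_*$ will do.

Proposition \ref{Pwave} now applies and gives the first estimate. For the second, note that $v\Gamma^2\le C(V+V_1)$ with $\|V_1\|_{L^r(dy)}\le\Lambda$. Interpolating \eqref{half} with the $H^1$ bound gives $\|\delta_\tau\psi\|_{2r'}\le\Lambda\tau^{c}$ for some $c=c(r)>0$. So $I(t)=\|\sqrt v\,\Gamma\delta_\tau\psi\|_{L^2(dy)}$ satisfies $\|I\|_{L^2(0,T)}\le\Lambda\tau^{c}$, after decreasing $c$.

Put $\tilde M=1+\|\psi(t)\|_\infty+\|\psi(t-\tau)\|_\infty$. Then $I\le\Lambda\tilde M$ and $|\delta_\tau\h|\le C\tilde M^K|\delta_\tau\psi|$. The double integral in the statement is thus at most $\Lambda\int_0^T\tilde M^{2K+1}I\,dt\le\Lambda\tau^c$.
\end{proof}

\subsection{Splitting of the velocity}
Fix $0<c_0<\min\{1/10,(\gamma-1)/5\}$. For $k\ge0$ set
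\[
\tau_k=2^{-k}R^{-c_0},\qquad B_k=R^{c_0}\tau_k^{-4},\qquad\eps_k=R^{-c_1}2^{-\sigma k},\qquad c_1=\sigma c_0/2 .
\]
Take $j\in C_c^\infty(0,1)$ with integral one, and let $\h^\tau(t,y)=\int j(s)\h(t-\tau s,y)\,ds$. Put $\h_0=\h^{\tau_0}$ and $\h_k=\h^{\tau_k}-\h^{\tau_{k-1}}$ for $k\ge1$. Finally let $f_k=\alpha g'(v)\h_k/\rho_0(y)$. Lemma \ref{Lwave} and \eqref{Gamma} give
\begin{gather}
\|f_k\|_{L^2L^2}\le C\eps_k\quad(k\ge1),\label{fk1}\\
|f_k|+\frac{|D_tf_k|}{1+|d|}\le\Lambda\tau_k^{-2}(1+\rho^K)\quad(k\ge0).\label{fk2}
\end{gather}

For $k\ge1$ let $w_k$ solve \eqref{lin} with $q_k=f_k$, $\mathbb M=0$ and $w_k(0)=0$. Since $f=\sum f_k$ in $L^2H^2$, the series $\sum_{k\ge1}w_k$ converges in $L^2H^3\cap H^1H^1$. The remainder $w_0=u-\sum_{k\ge1}w_k$ solves \eqref{lin} with $q_0=f_0-P-\frac12|H|^2$, $\mathbb M=H\otimes H$ and $w_0(0)=u_0$.

Denote the corresponding $G,\varpi,Z$ by $F_k,\varpi_k,Z_k$. Then $F=\sum_{k\ge0}F_k$ in $L^2H^2$. For $k\ge1$ put $e_k^2=\int(\eta(\Div w_k)^2+\mu\varpi_k^2)$. Testing \eqref{lin} with $w_k$ and using \eqref{fk1}, we get
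\begin{equation}\label{wk}
\sup_t\|\sqrt\rho w_k\|_2^2+\int_0^T\big(e_k^2+Z_k^2+\|w_k\|_{H^1}^2\big)dt\le C\eps_k^2\qquad(k\ge1).
\end{equation}

Define
\begin{align*}
Y_k&=B_k+Z_k^2,\qquad\mathcal D_k=\|\sqrt\rho D_tw_k\|_2^2\qquad(k\ge1),\\
Y_0&=Z_0^2+2\int H\otimes H:\nabla w_0+C_1\big(B_0+\|\nabla H\|_2^2\big),\\
\mathcal D_0&=1+\|\sqrt\rho D_tw_0\|_2^2+\|\Delta H\|_2^2 .
\end{align*}
By \eqref{fk2} and Lemma \ref{Lmom}, $\|f_k\|_4+\|P\|_4\le C\sqrt{B_k}$. Also $\|H\|_4^2\le C(1+\|\nabla H\|_2)$. So for large $C_1$ we have $Y_0\ge B_0$, and $Y_0$ is comparable to $B_0+Z_0^2+\|\nabla H\|_2^2$. Interpolation gives $\|H\|_\infty^2+\|H\cdot\nabla H\|_2\le C\sqrt{\mathcal D_0}$. It follows that, for all $k\ge0$,
\begin{equation}\label{basic}
\|w_k\|_{H^1}^2\le CY_k,\qquad\|\nabla F_k\|_2^2+\|\nabla\varpi_k\|_2^2\le C\Phi(t)\mathcal D_k .
\end{equation}
Moreover, since $u=\sum w_k$,
\begin{equation}\label{compare}
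\D\le CY_0+C\sum_{k\ge1}k^2e_k^2,\qquad Y_0\le C(B_0+\D)+C\sum_{k\ge1}k^2e_k^2 .
\end{equation}
In particular $\int_0^TY_k\,dt\le CB_k$ for all $k\ge0$. Put
\[
A_k=\mathcal D_k/Y_k,\qquad\mathcal A(T)=\int_0^T\Phi\D\,dt\le CR .
\]

\begin{lemma}\label{Llog}
For every $k\ge0$,
\[
\sup_t\log\frac{Y_k}{B_k}+\int_0^T\Big(A_k+\frac{|Y_k'|}{Y_k}\Big)dt\le CRL .
\]
For $k=0$ the right-hand side can be replaced by $C(L\mathcal A+R^{1-c_1})$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lpar}. By \eqref{fk2}, Lemma \ref{Lmom} and $D_tP=-\gamma Pd$, the terms containing $f_k$ or $P$ are bounded by
\[
C\sqrt{B_k\D}\,\|F_k\|_4\le C\sqrt{B_k\D}\,\big(\|\nabla F_k\|_2+\Lambda Z_k\big).
\]
For $k\ge1$, \eqref{basic} and Young's inequality then give
\[
Y_k'+\mathcal D_k\le(CL\Phi+\Lambda)\D Y_k .
\]
Divide by $Y_k$ and integrate, using $B_k\le Y_k$ and $Y_k(0)\le CB_k$. The total variation of $\log Y_k$ is at most twice its positive variation plus $\log(Y_k(0)/B_k)$. This proves the claim for $k\ge1$.

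For $k=0$ we have $|D_tH|\le C(|\Delta H|+|H||\nabla u|)$. The magnetic terms in Lemma \ref{Lpar} are therefore bounded by
$C\sqrt{Y_0}(\|H\|_\infty\|\Delta H\|_2+\|H\|_\infty^2\sqrt\D)$.
Testing \eqref{ind} with $\Delta H$, and integrating by parts in the transport term, gives
\[
\frac d{dt}\|\nabla H\|_2^2+\nu\|\Delta H\|_2^2\le C\D\big(\|\nabla H\|_2^2+\|H\|_\infty^2\big).
\]
Thus
\begin{equation}\label{Y0}
Y_0'+c\mathcal D_0\le(CL\Phi+\Lambda)\D Y_0+C\|H\|_\infty^2(Y_0+\D).
\end{equation}
Insert the first inequality of \eqref{compare} in the last term. One part is $C\|H\|_\infty^2Y_0\le\frac c4\mathcal D_0+CY_0^2$. For the other part we use the Brezis--Gallouet inequality in the form $\|H\|_\infty^2\le CY_0\log(e+A_0)$. Concavity of the logarithm gives, for any $\delta>0$,
\[
k^2e_k^2\log(e+A_0)\le\delta2^{-k}A_0+k^2e_k^2\log\big(e+2^kk^2e_k^2/\delta\big).
\]
Since $e_k^2\le CY_k\le CB_ke^{CRL}$, the last logarithm is at most $C_\delta(RL+k)$. For small $\delta$ we obtain
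\[
\frac{Y_0'}{Y_0}+\frac c2A_0\le(CL\Phi+\Lambda)\D+CY_0+C\sum_{k\ge1}k^2e_k^2(RL+k).
\]
By \eqref{wk} and $B_0\le R^{1/2}$, the integral of the right-hand side is at most $C(L\mathcal A+R^{1-c_1})$. We conclude as before.
\end{proof}

\begin{lemma}\label{Lgrad}
There is $p\in(2,4)$, independent of $R$ and $T$, such that
$\|\nabla u\|_{L^{p'}L^p}\le CR^{c_1/4}$.
\end{lemma}

\begin{proof}
We have $\|\nabla w_k\|_4\le C(\|F_k\|_4+\|\varpi_k\|_4+\|q_k\|_4)$. Use Ladyzhenskaya's inequality, \eqref{basic}, and $\|H\|_8^2\le\|H\|_\infty\|H\|_4\le C(\mathcal D_0Y_0)^{1/4}$. This gives
\begin{equation}\label{L4}
\|\nabla w_k\|_4\le CR^CY_k^{1/2}(1+A_k)^{1/4}.
\end{equation}
By Lemma \ref{Llog} and H\"older's inequality, $\|\nabla w_k\|_{L^{4/3}L^4}\le CR^C4^k$. On the other hand, \eqref{wk} and the energy bound give $\|\nabla w_k\|_{L^2L^2}\le C2^{-\sigma k}$ for all $k\ge0$. Interpolation yields
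\[
\|\nabla w_k\|_{L^{p'}L^p}\le C2^{-\sigma k(1-\vartheta)}(R^C4^k)^\vartheta,\qquad\frac1p=\frac12-\frac\vartheta4 .
\]
Take $\vartheta>0$ small and sum over $k$.
\end{proof}

\subsection{Uniform bounds for the density}

\begin{lemma}\label{Lpath}
For every particle path $X(t)=X(t,y)$ and $0\le t_0\le t_1\le T$,
\[
\Big|\int_{t_0}^{t_1}F(t,X(t))\,dt\Big|\le C\big(L\mathcal A+R^{1-c_1/2}+LR^{1+5c_0}(t_1-t_0)\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $r\le\frac14$ let
\[
\mathcal K_r(z)=\frac z{2\pi|z|^2}\chi(|z|/r).
\]
This field is a gradient. Its divergence is the Dirac mass minus $r^{-2}\Theta(z/r)$, where $\Theta$ is a smooth radial function of integral one. Denote by $F_k^r$ the convolution of $F_k$ with $r^{-2}\Theta(\cdot/r)$. By \eqref{lin},
\begin{equation}\label{rep}
(F_k-F_k^r)(X)=-\int\mathcal K_r(x-X)\cdot\big(\rho D_tw_k-1_{k=0}\,H\cdot\nabla H\big)\,dx .
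\end{equation}
For a kernel $\mathcal K$ of this type, possibly depending on time, the transport theorem gives
\begin{equation}\label{ibp}
\int\mathcal K\cdot\rho D_tw=\frac d{dt}\int\mathcal K\cdot\rho w-\int\rho w\cdot\big[\partial_t\mathcal K+((u(x)-u(X))\cdot\nabla)\mathcal K\big].
\end{equation}
With $p$ from Lemma \ref{Lgrad}, we shall use, for $\ell\le\frac14$,
\begin{equation}\label{morrey}
\begin{gathered}
|u(x)-u(X)|\le C|x-X|^{1-2/p}\|\nabla u\|_p,\\
\ell^{-2}\int_{|x-X|<\ell}|w|\le C\sqrt{\log(1/\ell)}\,\|w\|_{H^1}.
\end{gathered}
\end{equation}
For a large constant $C_2$, define
\[
s_k=(2^kR)^{-C_2},\qquad\ell_k=s_k(2B_k)^{-1/2},\qquad r_k(t)=s_k\max\{Y_k(t),2B_k\}^{-1/2}\le\ell_k .
\]

\emph{Step \#1 (scales below $r_k$).} Apply \eqref{rep} and \eqref{ibp} with $r=r_k(t)$. By Lemma \ref{Llog}, $\log(1/r_k)\le C(2^kR)^2$. Also $|\partial_t\mathcal K_{r_k}|\le Cr_k^{-1}|Y_k'|/Y_k$. Sum \eqref{morrey} over the dyadic scales below $r_k$ and use \eqref{basic}. The three terms in \eqref{ibp} involve quantities bounded by $C(2^kR)^2$ times
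\[
s_k,\qquad s_k|Y_k'|/Y_k,\qquad s_k^{1-2/p}\,Y_k^{1/p}\|\nabla u\|_p ,
\]
the first being the bound for $\int\mathcal K\cdot\rho w_k$. For $k=0$, the magnetic term is at most
\[
Cr_0\sqrt{\log(1/r_0)}\,\|H\|_\infty\|\nabla H\|_{H^1}\le CRs_0Y_0^{1/4}A_0^{3/4}.
\]
By Lemmas \ref{Llog} and \ref{Lgrad}, the total after integration in time is at most $C(2^kR)^{C_3}s_k^{1-2/p}$, with $C_3$ independent of $C_2$. Fixing $C_2$ large, we obtain
\[
\Big|\int_{t_0}^{t_1}(F_k-F_k^{r_k})(X)\,dt\Big|\le C2^{-k}\qquad(k\ge0).
\]

\emph{Step \#2 (scales near $r_k$).} Split the Fourier series of $F_k$ at the frequency $n=R^{-\beta}\sqrt{Y_k}$. For $r\ge r_k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{middle}
\begin{aligned}
\|F_k^r-\overline{F_k}\|_\infty&\le Cn\|F_k\|_2+C\sqrt{\log(e+1/(nr_k))}\,\|\nabla F_k\|_2\\
&\le CY_k+C\sqrt{(L+k)\Phi A_kY_k}.
\end{aligned}
\end{equation}
For $k=0$ we also have $|\overline{F_0}|\le\Lambda Z_0\le CY_0$. Hence $|F_0^{r_0}|\le C(A_0+L\Phi Y_0)$. By Lemma \ref{Llog}, \eqref{compare} and \eqref{wk}, its integral over $[t_0,t_1]$ obeys the bound in the statement.

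For $k\ge1$ we have $r_k=\ell_k$ unless $Z_k^2>B_k$, in which case $Y_k\le2Z_k^2$. So \eqref{middle}, \eqref{wk} and Lemma \ref{Llog} give
\[
\int_0^T\|F_k^{r_k}-F_k^{\ell_k}\|_\infty\,dt\le CR(L+k)\eps_k .
\]

\emph{Step \#3 (scales above $\ell_k$, for $k\ge1$).} To estimate $(F_k^{\ell_k}-F_k^{1/4})(X)$, use \eqref{rep} and \eqref{ibp} with the time-independent kernel $\mathcal K=\mathcal K_{1/4}-\mathcal K_{\ell_k}$. Its support meets $O(L+k)$ dyadic scales. By \eqref{wk},
$|\int\mathcal K\cdot\rho w_k|\le C\sqrt{R(L+k)}\,\eps_k$.
At each of these scales $\ell$, \eqref{morrey} and \eqref{wk} give
\begin{align*}
\ell^{-2}\int_{|x-X|<\ell}\rho|w_k|&\le C\min\big\{R\sqrt{L+k}\,\|w_k\|_{H^1},\ \sqrt R\,\eps_k/\ell\big\}\\
&\le CR\sqrt{L+k}\,\|w_k\|_{H^1}^{2/p}(\eps_k/\ell)^{1-2/p}.
\end{align*}
The power of $\ell$ cancels the one coming from $u(x)-u(X)$. The time integral of the last term in \eqref{ibp} is therefore at most
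\[
CR(L+k)^{3/2}\eps_k^{1-2/p}\int_0^T\|\nabla u\|_p\|w_k\|_{H^1}^{2/p}\,dt\le CR^{1+c_1/4}(L+k)^{3/2}\eps_k .
\]
Finally, $|F_k^{1/4}|\le C\|F_k\|_1\le\Lambda Z_k$, whose time integral is at most $\Lambda\eps_k$. Summed over $k\ge1$, the bounds in Steps \#2 and \#3 are $O(R^{1-c_1/2})$.
\end{proof}

\begin{proposition}\label{Pdens}
There is a constant $C$, with the dependence stated for $M$ in Theorem \ref{main}, such that $C^{-1}\le\rho\le C$ on $[0,T]\times\T$. Moreover $\|\psi\|_{L^pL^\infty}\le C_p$ for every $p<\infty$.
\end{proposition}

\begin{proof}
First let $T\le T_0+t_*$, and suppose that $R$ is large. Some particle has density $R$ at a time $t_1\le T$. Let $t_0<t_1$ be the last earlier time at which its density is $R/2$. Integrate the second equation of \eqref{flux} along this path. By \eqref{qplus} and Lemmas \ref{Lwave} and \ref{Lpath},
\[
cR^\beta+cR^\gamma(t_1-t_0)\le C\big(L\mathcal A+R^{1-c_1/2}+LR^{1+5c_0}(t_1-t_0)\big).
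\]
Since $\beta\ge1$ and $1+5c_0<\gamma$, the last two terms are absorbed. Thus $\Phi(T)\le C+C\mathcal A(T)\log\Phi(T)$, whether or not $R$ is large. This gives
\[
\Phi\le C(e+\mathcal A)\log(e+\mathcal A)
\]
at every time in the range considered. As $\mathcal A'=\Phi\D$, we get $(\log\log(e+\mathcal A))'\le C\D$. Hence $\mathcal A$ and $R$ are bounded.

Now every $\Lambda$ is bounded. Lemma \ref{Llog} bounds $Y_0$ and $\int_0^T\mathcal D_0\,dt$, and therefore $\int_0^T\|H\|_\infty^2\,dt$. Together with \eqref{Gamma} and Lemma \ref{Lwave}, this gives $\int_0^T\|q\|_\infty\,dt\le C$. By \eqref{flux} and Lemma \ref{Lpath}, $\theta(\rho)\ge-C$ along every path. So $\rho$ is bounded below.

The argument starts at $T_0=0$, where the lower bound is $m_0$. Since $t_*$ does not depend on $v_*$, finitely many repetitions cover $[0,T_1]$.
\end{proof}

\section{High order estimates, and conclusion}\label{S5}

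Once Proposition \ref{Pdens} is available, the remaining estimates follow the scheme of \cite{Ho,HL,FMN}. Constants may now depend on the $H^m$ norms of the data, and they remain independent of $T\le T_1$.

\begin{lemma}\label{Llip}
The norms $\|\psi\|_{L^\infty H^2}$, $\|H\|_{L^\infty L^\infty}$, $\|\nabla\rho\|_{L^\infty L^4}$, $\|\nabla y\|_{L^\infty L^\infty}$ and $\|u\|_{L^2W^{1,\infty}}$ are bounded.
\end{lemma}

\begin{proof}
\emph{Step \#1.} Differentiating \eqref{nls} in time, by means of difference quotients, gives
\[
\frac d{dt}\|\psi_t\|_2\le C(1+\|\psi\|_\infty)^K\big(\|\psi_t\|_2+\sqrt\D\big).
\]
By Proposition \ref{Pdens}, $\psi_t$ is bounded in $L^\infty L^2$. Then \eqref{nls} bounds $\psi$ in $L^\infty H^2$.

We now have $|f|\le C$ and $\|D_tf\|_2\le C\sqrt\D$. So the derivation of \eqref{Y0} and \eqref{L4} applies without any splitting, with $w_0=u$, $f_0=f$ and $B_0=1$. In this case $Y_0$ is comparable to $\D$, and $Y_0'+c\mathcal D_0\le C\D Y_0$. Hence $u,H$ are bounded in $L^\infty H^1$, and $\nabla u,\nabla H$ in $L^4L^4$. The lower order terms of \eqref{ind} are then bounded in $L^4L^2$. Maximal regularity for the heat equation bounds $H$ in $L^4H^2\cap W^{1,4}L^2\subset L^\infty L^\infty$.

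\emph{Step \#2.} Write $\dot u=D_tu$, so that $\rho\dot u=\Div\Sigma$ with $\Sigma=\mathbb S+qI+H\otimes H$. Then
\[
\rho D_t\dot u_i=\partial_j\big(D_t\Sigma_{ij}+d\,\Sigma_{ij}-\Sigma_{il}\partial_lu_j\big).
\]
Here $D_t\mathbb S$ equals the viscous stress of $\dot u$ plus $O(|\nabla u|^2)$. Testing with $\dot u$ gives
\[
\frac d{dt}\|\sqrt\rho\,\dot u\|_2^2+c\|\nabla\dot u\|_2^2\le C\big(1+\|\nabla u\|_4^4+\|D_tH\|_2^2\big).
\]
So $\dot u$ is bounded in $L^2H^1$. By \eqref{flux}, the function $\mathsf a=1+\|\nabla F\|_4+\|\nabla\omega\|_4+\|\nabla H\|_4$ is bounded in $L^2(0,T)$, and $\|d\|_\infty+\|\omega\|_\infty\le C\mathsf a$.

\emph{Step \#3.} Let $\mathsf r=e+\|\nabla\rho\|_4+\|\nabla y\|_\infty$. The chain rule gives $\|\nabla f\|_4\le C\mathsf r$. Since $d=(F-q)/\eta$, it follows that $\|\nabla^2u\|_4\le C\mathsf a\mathsf r$. The Beale--Kato--Majda inequality \cite{BKM}, in the form
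\[
\|\nabla u\|_\infty\le C\big(\|d\|_\infty+\|\omega\|_\infty\big)\log\big(e+\|\nabla^2u\|_4\big)+C\|\nabla u\|_2+C,
\]
then gives $\|\nabla u\|_\infty\le C\mathsf a\log(e+\mathsf a\mathsf r)$. Differentiating \eqref{mass} and $D_ty=0$ in space, we get
\[
\mathsf r'\le C\|\nabla u\|_\infty\mathsf r+C\|\nabla^2u\|_4\le C\mathsf a^2\,\mathsf r\log\mathsf r .
\]
Thus $\mathsf r$ is bounded, and $u$ is bounded in $L^2W^{2,4}\subset L^2W^{1,\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
\mathcal E=1+\|(\rho,u,H,\nabla y)\|_{H^m(dx)}^2+\|\psi\|_{H^m(dy)}^2 .
\]
The matrix $\nabla y$ and its inverse are bounded. By the chain rule and the Gagliardo--Nirenberg inequalities, each of the norms $\|\phi\|_{H^m(dx)}$ and $\|\phi\|_{H^m(dy)}$ is at most $C$ times the other plus $C\|\phi\|_\infty\|\nabla y\|_{H^m}$. Together with Moser's inequalities, this gives
\[
\|q\|_{H^m(dx)}^2+\|v\|_{H^m(dy)}^2\le C\mathcal E,\qquad\frac d{dt}\|\psi\|_{H^m}^2\le C\mathcal E .
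\]
The transport equations for $\rho$ and $\nabla y$ give
\[
\frac d{dt}\|(\rho,\nabla y)\|_{H^m}^2\le C\|\nabla u\|_\infty\mathcal E+C\|u\|_{H^{m+1}}\sqrt{\mathcal E}.
\]
Divide the momentum equation by $\rho$ and perform the $H^m$ energy estimate for $u$. The principal term is coercive by Korn's inequality. The viscous commutators are products $\nabla^ia(\rho)\nabla^{l+1}u$, with $a$ smooth, $i\ge1$ and $i+l\le m$. Their $L^2$ norms are at most
\[
C\|\nabla\rho\|_4\|\nabla u\|_{W^{m-1,4}}+C\|\rho\|_{H^m}\|\nabla u\|_\infty\le\delta\|u\|_{H^{m+1}}+C_\delta(1+\|\nabla u\|_\infty)\sqrt{\mathcal E}.
\]
The other terms, and those of \eqref{ind}, are handled by the usual product estimates. Adding up,
\[
\mathcal E'+c\|(u,H)\|_{H^{m+1}}^2\le C\big(1+\|u\|_{W^{1,\infty}}^2\big)\mathcal E .
\]
By Lemma \ref{Llip} and Gronwall's inequality, $\mathcal E$ is bounded on $[0,T]$, uniformly in $T\le T_1$. The comparison of norms above then bounds $u$, $H$ and $\nabla_yX=(\nabla y)^{-1}$ in $H^m(dy)$. By Propositions \ref{Ploc} and \ref{Pdens}, the local solution extends to $[0,T_1]$ and satisfies the stated estimates. Since $T_1$ is arbitrary, it is global.
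\end{proof}

\end{document}
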